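\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}

\title{Zeroes of Factorial LLT Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal, Borodin, and Wheeler gave a sufficient condition for a factorial LLT polynomial, with $n$ colors and $N$ variables, to vanish. They asked whether these zeroes determine the polynomial up to linear combinations of reorderings of its colors. We prove the following for generic $q$.
\begin{enumerate}
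\item We find all substitutions $x_j=z_jy_{m_j}$, with arbitrary nonzero $z_j$ and possibly repeated $m_j$, that annihilate the polynomial. In particular, their condition is also necessary.
\item Their question has a positive answer exactly when $n=1$, $N=1$, or $n=N=2$.
\item For $N=2$, we give a basis for the polynomials with the prescribed degree and zeroes. For every $N\ge3$, this space can be infinite-dimensional.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Several families of inhomogeneous symmetric polynomials can be defined by their zeroes. The basic example is given by the factorial Schur polynomials $s_\lambda(\x\mid\y)$ \cite{M,O}. Others are the interpolation Macdonald polynomials \cite{S} and, by work of Korotkikh \cite{Ko}, the inhomogeneous spin $q$-Whittaker polynomials.

The Lascoux--Leclerc--Thibon (LLT) polynomials \cite{LLT} deform products of Schur polynomials. They were realized as partition functions by Aggarwal--Borodin--Wheeler \cite{ABW} and by Corteel--Gitlin--Keating--Meza \cite{CGKM}. The former work also introduced their factorial analogs, and one of its main results is a vanishing theorem for them \cite[Section 1.4 and Chapter 12]{ABW}. It leaves open whether there are further zeroes of the same form, none having appeared in computer experiments, and it asks how far the zeroes characterize the polynomials. We are not aware of later progress on either problem. Here we resolve both. Throughout, $q\in\C^\times$ and $[t]=\{1,\dots,t\}$.

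\subsection{Factorial LLT Polynomials}

For a partition $\lambda$ with at most $N$ parts, let $\mathfrak T(\lambda)=\{\lambda_a+N-a+1:a\in[N]\}$. Fix an $n$-tuple $\bl=(\lambda^{(1)},\dots,\lambda^{(n)})$ of such partitions, of total size $|\bl|$. We identify it with the sequence of sets $I_h=\mathfrak T(\lambda^{(h)})$.

Consider the strip with columns $i\ge1$ and rows $j\in[N]$, the rows being numbered from the top. A \emph{path ensemble} consists, for each color $h\in[n]$, of $N$ vertex-disjoint up-right paths that enter from below in the columns $I_h$ and leave to the right along the $N$ rows. Let $D(v)$ be the set of colors leaving the vertex $v$ to the right, and $H(v)$ the set of colors not visiting $v$. We call $v$ a \emph{hole} of the colors in $H(v)$. Writing $(x|y)^e=\prod_{k=0}^{e-1}(x-q^ky)$, the \emph{factorial LLT polynomial} is
\begin{equation}\label{F}
F_\bl(\x\mid\y)=\sum_{\text{ensembles}}\ \prod_{v=(i,j)}q^{\#\{h<h':\ h\in D(v),\ h'\in H(v)\}}\,(x_j|y_i)^{|H(v)|}.
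\end{equation}
It is symmetric in $\x=(x_1,\dots,x_N)$ and homogeneous of degree $|\bl|$ in $(\x,\y)$. Up to a constant, it is the polynomial $\check{\mathcal F}_\bl$ of \cite{ABW} with $(q,\y)$ replaced by $(q^{-1},q^{n-1}\y)$; see Section~\ref{tableaux}.

\subsection{The Zero Set}

For a finite set $A\subset\mathbb Z_{>0}$, define
\[
d_\lambda(A)=\max_{t\ge0}\big(|A\cap[t]|-|\mathfrak T(\lambda)\cap[t]|\big),\qquad d_\bl(A)=\sum_{h=1}^nd_{\lambda^{(h)}}(A).
\]
For any sequence $(\kappa_m)$ we write $\kappa(A)=\sum_{m\in A}\kappa_m$.

\begin{thm}\label{zeroes}
Let $q$ be positive real or transcendental. Fix $\ell\le N$, positive integers $m_1,\dots,m_\ell$ (not necessarily distinct), and $z_1,\dots,z_\ell\in\C^\times$. Let $\kappa_m$ be the least integer $k\ge0$ such that $(m_j,z_j)=(m,q^k)$ for some $j$, with $\kappa_m=\infty$ if there is none. Then $F_\bl$ vanishes identically under the substitution $x_j=z_jy_{m_j}$, $j\in[\ell]$, if and only if
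\begin{equation}\label{ineq}
\kappa(A)<d_\bl(A)\qquad\text{for some finite set $A$.}
\end{equation}
\end{thm}

When the $m_j$ are distinct and each $z_j\in\{1,q,\dots,q^{n-1}\}$, the ``if'' part is the vanishing theorem of \cite{ABW}. Its hypothesis is phrased there through splittings of marked sequences, and Section~\ref{matroids} shows that it is equivalent to \eqref{ineq}. The ``only if'' part is new. It needs some restriction on $q$: for $N=2$ and $q=-1$, the polynomial $F_{((1),(1))}=x_1^2+x_2^2-y_1^2-y_2^2$ vanishes at $\x=(qy_1,qy_2)$, although \eqref{ineq} fails. We have not determined all exceptional algebraic values of $q$.

\subsection{Characterization by Vanishing}

Let $\V_\bl$ be the space of polynomials $P(\x,\y)$ that are symmetric in $\x$, have total degree at most $|\bl|$, and satisfy
\begin{equation}\label{cond}
P\big|_{x_1=q^{k_1}y_{m_1},\ \dots,\ x_\ell=q^{k_\ell}y_{m_\ell}}=0\qquad\text{whenever}\quad k_1+\dots+k_\ell<d_\bl(\{m_1,\dots,m_\ell\}).
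\end{equation}
Here $\ell\le N$, the $m_j$ are distinct, and $k_j\in\mathbb Z_{\ge0}$. Let $\W_\bl\subseteq\V_\bl$ be the span of the $F_{\sigma(\bl)}$, over all reorderings $\sigma(\bl)$ of $\bl$. The question closing \cite[Section 1.4]{ABW} asks whether $\V_\bl=\W_\bl$. It is posed there for degree exactly $|\bl|$, and each failure below is witnessed in that degree.

\begin{thm}\label{question}
Suppose $q$ is not a root of unity, and fix $n,N\ge1$. Then $\V_\bl=\W_\bl$ holds for all $\bl$ if and only if $n=1$, $N=1$, or $n=N=2$.
\end{thm}

For $N=2$ we can determine $\V_\bl$ for any number of colors. Each $I_h$ is then a \emph{chord} $\{a<b\}$. Two chords \emph{cross} if they are $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$.

\begin{thm}\label{two}
Suppose $q$ is not a root of unity and $N=2$. Let $\bmu$ range over the multisets of pairwise noncrossing chords, each taken in one arbitrary order, such that
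\begin{enumerate}
\item $\bmu$ and $\bl$ have the same multiset of endpoints, and
\item every interval contains at least as many chords of $\bmu$ as of $\bl$.
\end{enumerate}
Then the $F_\bmu$ form a basis of $\V_\bl$. Moreover, $\V_\bl=\C F_\bl$ if and only if no two chords of $\bl$ cross.
\end{thm}

One might hope that $\V_\bl$ is always spanned by factorial LLT polynomials. This fails as soon as there are three variables.

\begin{thm}\label{three}
Let $q$ be transcendental and $N\ge3$. For every sufficiently large $n$, there is an $n$-tuple $\bl$ such that $\V_\bl$ contains a nonzero polynomial $P$ of degree $|\bl|-1$. Since it then contains every $y_mP$, the space $\V_\bl$ is infinite-dimensional.
\end{thm}

Proposition~\ref{weak} shows that, for large $N$, this happens even under the natural analog of the noncrossing condition.

\section{Tableaux and Marked Vertices}

In this section we rewrite \eqref{F} through tableaux and recover the ``if'' part of Theorem~\ref{zeroes}. Here $q\in\C^\times$ is arbitrary.

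\subsection{Tableaux}\label{tableaux}

We first match \eqref{F} with \cite{ABW}. After $(q,\y)\mapsto(q^{-1},q^{n-1}\y)$, the vertex weight defining $\check{\mathcal F}_\bl$ equals ours times
\[
(-y_i/x_j)^{|D(v)|-n}\,x_j^{-|H(v)|}\,q^{\#\{h<h':\ h\notin D(v)\}}.
\]
The number of vertices of a given column with $h\notin D(v)$ does not depend on the ensemble. Neither does the sum of $n-|D(v)|-|H(v)|$ along a row, which counts the paths leaving that row upward. So these factors multiply to a constant times a fixed monomial, and the prefactor in the definition of $\check{\mathcal F}_\bl$ cancels that monomial. The symmetry in $\x$ is the $r_j\to\infty$ limit of the symmetry relation in \cite[Section 7.2]{ABW}.

Now consider one color, with partition $\lambda$. Its paths enter row $j$ from below at the set $\mathfrak T(\lambda^{[j]})$, formed with $j$ in place of $N$, for some partition $\lambda^{[j]}$ with at most $j$ parts. Disjointness of the paths says that these partitions interlace. Thus ensembles correspond to semistandard tableaux $T$ of shape $\lambda$ with entries in $[N]$. For the box in row $a$ and column $k$, put
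\[
U(a,k)=T(a,k)-a,\qquad Y(a,k)=U(a,k)+k.
\]
Then $U\ge0$ is weakly increasing along rows and columns, and the holes are the distinct vertices $(Y(b),T(b))$, $b\in\lambda$. In particular, $F_\bl=\prod_hs_{\lambda^{(h)}}(\x\mid\y)$ at $q=1$.

Let $j_1<j_2<\cdots$ list the complement of $\mathfrak T(\lambda)$ in $\mathbb Z_{>0}$, so that $j_k=N+k-\lambda'_k$, and set $j_0=0$. Then $k\le Y(a,k)\le j_k$, and exactly one tableau attains all the lower bounds. Hence, in the lexicographic order with $y_1>y_2>\cdots$,
\begin{equation}\label{lead}
\text{the leading term of $F_\bl$ in $\y$ is a nonzero constant times }\prod_{h}\prod_ky_k^{(\lambda^{(h)})'_k}.
\end{equation}

\subsection{Matroids}\label{matroids}

The sets $B$ with $|B\cap[t]|\le|\mathfrak T(\lambda)\cap[t]|$ for all $t$ are the independent sets of a Schubert matroid. Its nullity function (size minus rank) is $d_\lambda$. Sums of such functions also govern the Newton polytopes of Schubert polynomials \cite{FMS}. The maximum defining $d_\lambda$ is attained at some $t=j_k$, so
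\begin{equation}\label{dj}
d_\lambda(A)=\max_{k\ge0}\big(k-|[j_k]\setminus A|\big).
\end{equation}
The following is the matroid partition theorem of Edmonds--Fulkerson \cite{EF}, applied after replacing each $m$ by $\max\{n-\kappa_m,0\}$ parallel copies.

\begin{prop}[\cite{EF}]\label{EF}
Consider $n$ matroids on a finite set $E$ with nullity functions $d_1,\dots,d_n$, and let $\kappa_m\in\mathbb Z_{\ge0}\cup\{\infty\}$ for $m\in E$. There are independent sets $B_1,\dots,B_n$, one in each matroid, such that every $m$ is missed by at most $\kappa_m$ of them, if and only if $\kappa(A)\ge\sum_hd_h(A)$ for all $A\subseteq E$.
\end{prop}

A splitting in \cite{ABW} is a family of subsets $B_h\subseteq\{m_1,\dots,m_\ell\}$ missing each $m$ at most $\kappa_m$ times. The hypothesis there is that every splitting has some $B_h$ that is dependent for $\lambda^{(h)}$. By Proposition~\ref{EF}, this is \eqref{ineq}. The bound $\kappa_m<n$ imposed there does not affect $\V_\bl$, since $d_\bl(A)\le d_\bl(A\setminus\{m\})+n$.

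\subsection{Marked Vertices}

Fix integers $0=N_0\le N_1\le\cdots\le N$. Whenever $N_m>N_{m-1}$, \emph{mark} the vertex $(m,N_{m-1}+1)$. Given a tableau $T$, call column $m$ of the strip \emph{closed} if it has a marked vertex that is not a hole. Let $u_m$ be the number of closed columns in $[m]$, and set
\begin{equation}\label{Q}
Q_m=\{(a,k)\in\lambda:\ a>N_m-u_m,\ k>m-u_m\}.
\end{equation}
Then $\lambda=Q_0\supseteq Q_1\supseteq\cdots$. The next lemma refines the blocking vertex argument of \cite[Chapter 12]{ABW}.

\begin{lem}\label{marked}
We have $U\ge u_m$ on $Q_{m-1}$, and hence $T>N_m$ and $Y>m$ on $Q_m$. Moreover, the closed columns form an independent set.
\end{lem}

\begin{proof}
By induction, $U\ge u_{m-1}$ on $Q_{m-1}$, which suffices unless $m$ is closed. If $Q_{m-1}$ is nonempty, its northwest corner is $b=(N_{m-1}-u_{m-1}+1,\,m-u_{m-1})$. The equality $U(b)=u_{m-1}$ would put a hole at $(m,N_{m-1}+1)$. So for closed $m$ we have $U(b)\ge u_m$, and monotonicity gives the first claim.

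By \eqref{dj}, the second claim says that $u_{j_k}\le j_k-k=N-\lambda'_k$ for all $k$. This is clear for $k>\lambda_1$. If it failed for some $k\le\lambda_1$, then $(\lambda'_k,k)\in Q_{j_k}$, and so $T(\lambda'_k,k)\ge\lambda'_k+u_{j_k}>N$, which is impossible.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{zeroes}]
Suppose $\kappa(A)<d_\bl(A)$, and take $N_m=|A\cap[m]|$. By symmetry, we may assume $x_{N_m}=q^{\kappa_m}y_m$ for $m\in A$. By Lemma~\ref{marked}, color $h$ has at least $d_{\lambda^{(h)}}(A)$ marked holes. So every ensemble has a marked vertex $v=(m,N_m)$ with $|H(v)|>\kappa_m$, and the weight of $v$ is zero.
\end{proof}

\section{Proof of Theorem~\ref{zeroes}}

In this section we assume $\kappa(A)\ge d_\bl(A)$ for all $A$, and we find a monomial that survives the substitution.

\subsection{Deleting Columns}

We may assume $\ell=N$: substituting $zy_1$ for the remaining $x_j$, with $z\ne0$ not a power of $q$, does not alter $\kappa$. By symmetry, we may assume $m_1\le\dots\le m_N$. Let $N_m=\#\{j:m_j\le m\}$, and call the rows in $(N_{m-1},N_m]$ \emph{block} $m$. We also arrange that $z_{N_{m-1}+1}=q^{\kappa_m}$ whenever $\kappa_m<\infty$.

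Symmetry will not be needed again. We prove nonvanishing for every \emph{polynomial of shape $\bl$}, meaning a sum
\[
G=\pm\sum_{\mathbf T}q^{\sigma(\mathbf T)}\prod_{v=(i,j)}(x_j|y_i)^{|H(v)|}
\]
over $n$-tuples $\mathbf T$ of tableaux of shape $\bl$, where $\sigma$ is any integer-valued function.

\begin{lem}\label{delete}
Take the leading coefficient of $G$ as a polynomial in $y_m$, and lower by one each index of $\y$ above $m$. The result is a polynomial of some shape $\bmu$. Under this relabeling, $d_\bmu$ agrees with $d_\bl$ on sets not containing $m$.
\end{lem}

\begin{proof}
Fix one color, let $k\ge1$ be least with $j_k\ge m$, and let $\mu$ be $\lambda$ with its $k$-th column removed. Encode $T$ by the filling $Y$. The fillings that occur are those by positive integers such that the rows strictly increase, $Y(a,i)-i+a\le N$, and for each $t$ the number of entries at most $t$ in row $a$ is nonincreasing in $a$.

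For both shapes, the first $k-1$ columns of $Y$ have entries less than $m$. So $m$ occurs at most $\lambda'_k$ times in a filling of shape $\lambda$, with equality when it occurs in each of the first $\lambda'_k$ rows. In that case, delete these entries, close the gaps, and subtract one from each larger entry. This is a bijection onto the fillings of shape $\mu$. Indeed, the counting condition among the first $\lambda'_k$ rows is unaffected, and the lower rows are confined to the first $k-1$ columns. The surviving entries keep their values of $T$, and a reinserted $m$ has $T\le j_k-k+\lambda'_k=N$.

This bijection preserves all holes outside column $m$. The first claim follows, because $(x|y)^e$ has leading coefficient $(-1)^eq^{\binom e2}$ in $y$, and the total number of holes in column $m$ is fixed. For the second, consider \eqref{dj} with $m\notin A$. The $k$-th term is at most the $(k-1)$-st, and the other terms are exactly the terms for $\mu$.
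\end{proof}

Apply Lemma~\ref{delete} to each column $m<m_N$ with an empty block. The nonempty blocks are now $1,\dots,M$. Then apply it to column $M+1$ repeatedly, until no hole can lie beyond column $M$. This terminates, since each step lowers $|\bl|$. The deleted variables do not enter the substitution, so it suffices to treat the resulting polynomial.

We may therefore assume that $0=N_0<N_1<\dots<N_M=N$, and that each color satisfies $j_r\le M$, where $r=\lambda_1$. It follows that
\begin{equation}\label{tall}
\lambda'_k\ge N-M+r\ge N_m-m+r\qquad\text{for $k\in[r]$ and $m\in[M]$.}
\end{equation}

\subsection{Optimal Schedules}

We attach a superscript $h$ to the data of color $h$. A \emph{schedule} is a sequence $\mathbf S=(S^1,\dots,S^n)$ of subsets of $[M]$ such that
\[
|S^h|=r^h,\qquad|S^h\cap[j^h_k]|\ge k\quad(k\in[r^h]),\qquad\alpha_m:=\#\{h:m\in S^h\}\le\kappa_m.
\]
Schedules exist by Proposition~\ref{EF}: take the $r^h$ smallest elements of $[M]\setminus B_h$.

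Given a schedule, let $c^h_m=|S^h\cap[m]|$ and $u^h_m=m-c^h_m$. Define $Q^h_m$ by \eqref{Q}, and put $\rho_m(\mathbf S)=\sum_h|Q^h_m|$. By \eqref{tall}, $|Q^h_m|$ is a strictly decreasing function of $c^h_m\in[0,r^h]$. Call $\mathbf S$ \emph{optimal} if it minimizes $(\rho_{M-1},\rho_{M-2},\dots,\rho_1)$ lexicographically.

\begin{lem}\label{optimal}
All optimal schedules have the same vector $\alpha$. If $\mathbf S$ is optimal, $\kappa_m=\infty$, and $m\notin S^h$, then $c^h_m=r^h$.
\end{lem}

\begin{proof}
If the second claim failed, we could replace an element of $S^h$ larger than $m$ by $m$. This lowers $\rho_m$ and raises no $\rho_i$.

For the first, fix $m$. We show that an optimal $\mathbf S$ maximizes $\alpha_1+\dots+\alpha_m$ among all schedules. Call a set $X$ of pairs $(h,k)$, $k\in[r^h]$, \emph{placeable} if there is a map $\pi:X\to[m]$ that is injective for each fixed $h$, satisfies $\pi(h,k)\le j^h_k$, and takes each value $i$ at most $\kappa_i$ times. Such a map is a system of vertex-disjoint paths, each going from a pair $(h,k)$ through an intermediate node $(h,i)$ to one of $\min\{\kappa_i,n\}$ copies of $i$. So the placeable sets are the independent sets of a gammoid, which is a matroid \cite{Ox}.

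Every schedule gives the placeable set $X(\mathbf S)=\{(h,k):k\le c^h_m\}$, of size $\alpha_1+\dots+\alpha_m$. If another schedule gives a larger one, then some $X(\mathbf S)\cup\{(g,k)\}$ with $k>c^g_m$ is placeable, say by $\pi$. Replace each $S^h\cap[m]$ by the image under $\pi$ of the pairs of color $h$, and discard the smallest element of $S^g\setminus[m]$. No $c^h_i$ with $i\ge m$ decreases, and $c^g_m$ increases. The result is a schedule, since the conditions with $j^h_k\le m$ hold by the choice of $\pi$. It has smaller $\rho_m$, and no $\rho_i$ with $i>m$ has grown. This contradicts optimality.
\end{proof}

\subsection{The Surviving Monomial}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{zeroes}]
Define $\beta$ by $\beta_{m+1}+\dots+\beta_M=\rho_m(\mathbf S)$ for $0\le m<M$, where $\mathbf S$ is optimal. We compute the coefficient of $\y^\beta$ in $G$ after the substitution.

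Suppose $\mathbf T$ contributes to it. Since its weight is nonzero, the marked vertex of column $m$ is a hole of at most $\kappa_m$ colors. Let $S^h$ consist of the first $r^h$ columns that are not closed for color $h$. By Lemma~\ref{marked}, these sets form a schedule, and its sets $Q^h_m$ coincide with those of the tableaux.

When the weight of $\mathbf T$ is expanded, each box $b$ supplies one of the variables $y_{m_{T(b)}}$ and $y_{Y(b)}$. For $b\in Q^h_m$, both indices exceed $m$. Thus $\rho_m(\mathbf S)\le\beta_{m+1}+\dots+\beta_M$ for all $m$. Hence $\mathbf S$ is optimal and equality holds, so every box of $Q^h_{m-1}\setminus Q^h_m$ supplies $y_m$.

Fix a color and drop it from the notation. We claim that
\begin{equation}\label{forced}
U=u_m\quad\text{on }Q_{m-1}\setminus Q_m.
\end{equation}
Let $(a,k)$ lie in this set, so that $k\ge c_m$, and put $a^*=\max\{a,N_m-u_m\}$. By \eqref{tall}, the box $(a^*,k)$ lies in the same set. It therefore satisfies $T\le N_m$ or $Y\le m$, and either gives $U(a,k)\le U(a^*,k)\le u_m$. The reverse inequality is in Lemma~\ref{marked}.

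Conversely, for any optimal schedule, \eqref{forced} defines a tableau of each color. Indeed, $U$ is weakly increasing. Also, the $k$-th column of $\lambda$ is disjoint from $Q_{j_k}$, so there $U\le u_{j_k}\le N-\lambda'_k$. The boxes of $Q_{m-1}\setminus Q_m$ give the following holes.
\begin{enumerate}
\item Each row of block $m$ has $r-c_m$ holes to the right of column $m$. The exception is the first row of the block when $m\notin S$, which has none.
\item If $m\in S$ and $k=c_m$, then column $m$ has a hole in every row of block $m$, and $\lambda'_k-k+m-N_m$ holes in later blocks.
\end{enumerate}
So the contributing tuples correspond bijectively to optimal schedules. In each of them, $\y^\beta$ arises by selecting the variable of smaller index in every linear factor. The resulting coefficient has the form
\[
(-1)^{\varepsilon}q^{s}\prod_{j=1}^Nz_j^{e_j}\,(z_j|1)^{\alpha_{m_j}},\qquad\varepsilon=\sum_h\sum_{k\le r^h}\big((\lambda^{(h)})'_k-k\big)+\sum_m\alpha_m(m-N_m),
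\]
where $s\in\mathbb Z$ and $e_j$ counts the holes of type (1) in row $j$.

By Lemma~\ref{optimal}, $\alpha$ and $\varepsilon$ do not depend on the schedule. By the same lemma, $e_j=\sum_{i>m_j}\alpha_i$ unless $j$ is the first row of a block with $\kappa_{m_j}<\infty$, and then $z_j$ is a power of $q$. Moreover, $(z_j|1)^{\alpha_{m_j}}\ne0$, because $\alpha_m\le\kappa_m$. Thus the coefficient of $\y^\beta$ is a nonzero number times a nonempty sum of powers of $q$. Such a sum is nonzero when $q$ is positive real or transcendental.
\end{proof}

\section{The Case of Two Variables}

In this section we prove Theorem~\ref{two}. The idea is to constrain the leading monomial of an element of $\V_\bl$ by assigning values to the $y_m$ one at a time. This is an instance of the lex game of Felszeghy--R\'ath--R\'onyai \cite{FRR}.

Let $R(m)$ be the number of endpoints of $\bl$ larger than $m$, with multiplicity. Let $\iota_\bl(m,m')$ be the number of its chords contained in $(m,m']$. Checking one chord at a time gives, for $1\le m<m'$,
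\begin{equation}\label{dtwo}
\begin{gathered}
d_\bl(\{m\})=\iota_\bl(m,\infty),\qquad d_\bl(\{m,m'\})=R(m')+\iota_\bl(m,m'),\\
|\bl|=\iota_\bl(1,\infty)+\sum_{m\ge1}R(m+1).
\end{gathered}
\end{equation}
The difference $\iota_\bl(0,m)-\iota_\bl(m,\infty)$ depends only on the endpoints. So condition (2) of Theorem~\ref{two} need only be checked on intervals not containing $1$.

\begin{lem}\label{game}
The leading monomial $\y^\beta$ of any nonzero $P\in\V_\bl$, viewed as a polynomial over $\C(x_1,x_2)$, equals that of $F_\bmu$ for some $\bmu$ as in Theorem~\ref{two}.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{two} assuming Lemma~\ref{game}]
Each listed $F_\bmu$ lies in $\V_\bl$, by \eqref{dtwo}. By \eqref{lead}, the exponent of $y_m$ in its leading monomial is
\begin{equation}\label{exp}
\iota_\bmu(m,\infty)-\iota_\bmu(m+1,\infty)+R(m+1).
\end{equation}
These exponents determine the left endpoints of $\bmu$, and a noncrossing multiset is recovered from its left and right endpoints by matching brackets. So the $F_\bmu$ are linearly independent. They also span. Indeed, Lemma~\ref{game} gives $|\beta|=|\bl|$, so the leading coefficient of $P$ is a constant. We may then subtract a multiple of $F_\bmu$ and repeat.

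Suppose $\bl$ is noncrossing. No endpoint lies strictly inside a shortest chord of $\bl$, so (2) forces that chord to belong to $\bmu$. Deleting it from both and inducting gives $\bmu=\bl$.

Suppose instead that $\bl$ has a crossing. Among the multisets that satisfy (1) and (2) and have a crossing, take one with the fewest crossings. Replace a crossing pair $\{a,c\},\{b,d\}$ by $\{a,b\},\{c,d\}$, or by $\{a,d\},\{b,c\}$. Either move preserves (1) and (2) and lowers the number of crossings. This gives two different $\bmu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{game}]
Take $L$ larger than all endpoints and all indices of $\y$ occurring in $P$. Let $P_m$ be the coefficient of $y_1^{\beta_1}\cdots y_{m-1}^{\beta_{m-1}}$ in $P$. Call an assignment of values in $\C(x_1,x_2)$ to $y_m,\dots,y_L$ \emph{live} if it does not annihilate $P_m$. We use two facts.
\begin{itemize}
\item A live assignment of $y_{m+1},\dots,y_L$ stays live for all but at most $\beta_m$ values of $y_m$.
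\item By \eqref{cond}, a live assignment with $y_m=q^{-k}x_1$ has $k\ge d_\bl(\{m\})$. If also $y_{m'}=q^{-k'}x_2$, then $k+k'\ge d_\bl(\{m,m'\})$.
\end{itemize}

Start with $y_L=x_1$ and $k_L=0$. For $m=L-1,\dots,1$, let $k_m,k'_m\ge0$ be least such that $y_m=q^{-k_m}x_1$ and $y_m=q^{-k'_m}x_2$ give live extensions, and assign the former value. As $q$ is not a root of unity,
\[
k_m+k'_m\le\beta_m,\qquad k'_m+k_{m+1}\ge R(m+1),\qquad k_m\ge\iota_\bl(m,\infty).
\]
Hence $|\bl|\ge|\beta|\ge k_1+\sum_{m<L}(k'_m+k_{m+1})\ge|\bl|$, by \eqref{dtwo}. So equality holds throughout, giving
\begin{equation}\label{tight}
k_1=\iota_\bl(1,\infty),\qquad k'_m=R(m+1)-k_{m+1},\qquad\beta_m=k_m-k_{m+1}+R(m+1).
\end{equation}

Next fix $t<L$ and keep the values of $y_{t+1},\dots,y_L$. For $m=t,\dots,1$, now assign $y_m=q^{-l_m}x_2$, with $l_m\ge0$ least such that the extension is live. Then $l_t=k'_t$. The same inequalities, with $x_1$ and $x_2$ exchanged, give $l_m-l_{m+1}\le\beta_m-R(m+1)=k_m-k_{m+1}$ for $m<t$. For $1\le m\le t<m'\le L$, it follows that
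\[
R(m')+\iota_\bl(m,m')\le l_m+k_{m'}\le k_m-k_t+R(t+1)-k_{t+1}+k_{m'}.
\]
Setting $o_s=k_{s-1}-k_s$ and $c_s=R(s-1)-R(s)-o_s$ for $2\le s\le L$, this reads
\begin{equation}\label{cut}
\iota_\bl(m,m')\le\sum_{m<s\le t}o_s+\sum_{t+1<s\le m'}c_s.
\end{equation}
The choices $(m,t,m')=(s-1,s,s+1)$ and $(s-2,s-2,s)$ give $o_s\ge0$ for $s<L$ and $c_s\ge0$ for $s\ge3$. Also $o_L=k_{L-1}\ge0$. Finally $c_2\ge0$, since $o_2\le\iota_\bl(1,\infty)-\iota_\bl(2,\infty)\le R(1)-R(2)$.

At each site $s\in[2,L]$, write $c_s$ closing brackets followed by $o_s$ opening ones, and match the brackets. In any bracket word, the number of matched pairs is the minimum, over all cuts, of the number of opening brackets before the cut plus the number of closing brackets after it. Here the minimum is attained between the closing and opening brackets of some site $t+1$. So \eqref{cut} says that $(m,m']$ contains at least $\iota_\bl(m,m')$ matched pairs.

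In particular, all $k_1$ opening brackets are matched. The number $R(1)-2k_1$ of unmatched closing brackets is the multiplicity of the endpoint $1$ in $\bl$, and we join these brackets to $1$. The resulting multiset $\bmu$ is noncrossing, satisfies (1) and (2), and has $\iota_\bmu(m,\infty)=k_m$. Comparing \eqref{exp} with \eqref{tight} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{question}}

In this section we compare the dimensions of $\V_\bl$ and $\W_\bl$.

\subsection{Sorted Tuples}

The \emph{weight} of $\bl$ is the multiset union $\{b_1\le\dots\le b_{nN}\}$ of the $I_h$. It determines $|\bl|$. Let $w_t$ be the number of its elements in $[t]$. As in \cite{LPP}, call $\bl$ \emph{sorted} if $I_h=\{b_h,b_{h+n},b_{h+2n},\dots\}$ for all $h$. Every weight has a unique sorted tuple.

\begin{lem}\label{sorted}
For every $\bl$ we have $d_\bl(A)\ge\max_{t\ge0}(n|A\cap[t]|-w_t)$, with equality if $\bl$ is sorted. Hence, for sorted $\bl$, the space $\V_\bl$ contains $F_\bmu$ for all $\bmu$ of the same weight.
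\end{lem}

\begin{proof}
A sum of maxima is at least the maximum of the sum. If $\bl$ is sorted, then
\[
|A\cap[t]|-|I_h\cap[t]|=\big\lfloor(n|A\cap[t]|-w_t+h-1)/n\big\rfloor,
\]
so a single $t$ maximizes all $n$ terms.
\end{proof}

\subsection{Quadratic Relations}

The following relations have the form of the quantum Pl\"ucker relations. Related identities for ordinary LLT polynomials were obtained by Keating \cite{Ke} by swapping the colors of paths.

\begin{lem}\label{plucker}
Let $N=2$. Each $F_\bl$ can be rescaled by a power of $q$ so that the following relations hold. Here $\langle I,J\rangle$ is the rescaled polynomial with chords $I,J$ in two given consecutive positions, all other chords being fixed.
\begin{align*}
\langle cd,ab\rangle&=q\langle ab,cd\rangle&&(a<b\le c<d),\\
\langle bc,ad\rangle&=\langle ad,bc\rangle&&(a\le b<c\le d),\\
\langle ac,bd\rangle&=\langle ad,bc\rangle+\langle ab,cd\rangle&&(a<b<c<d),\\
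\langle bd,ac\rangle&=\langle ad,bc\rangle+q\langle ab,cd\rangle&&(a<b<c<d).
\end{align*}
\end{lem}

\begin{proof}
A color with chord $I=\{a<b\}$ is described by the column $p\in[a,b)$ in which its first path passes to the top row. In the top row, the indicators of belonging to $D$ and to $H$ in column $i$ are $\mathbf 1_{i\ge p}$ and $\mathbf 1_{i<p}$. In the bottom row they are $\mathbf 1_{i\ge a}-\mathbf 1_{i\ge p}+\mathbf 1_{i\ge b}$ and $\mathbf 1_{i<a}-\mathbf 1_{i\le p}+\mathbf 1_{i<b}$. So the numbers $|H(v)|$ depend only on the weight and the multiset $\{p_1,\dots,p_n\}$.

Put $\phi_I(p)=\sum_{c\in I}\max\{p-c,0\}$. Multiplying the indicators and summing over $i$, we find that colors $h<h'$ with data $(I,p)$ and $(I',p')$ contribute
\[
C(I,I')+|p-p'|+p+p'-\phi_I(p')-\phi_{I'}(p)+\big(\mathbf 1_{p\le p'}-|I\cap[p']|\big)
\]
to the exponent of $q$, for a constant $C(I,I')$. Since $\phi_{I_h}(p_h)=p_h-\min I_h$, we have
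\[
\sum_{h\ne h'}\phi_{I_h}(p_{h'})=\sum_{h,h'}\phi_{I_h}(p_{h'})-\sum_h(p_h-\min I_h).
\]
So, after rescaling, $F_\bl$ becomes
\[
\sum_{p_1,\dots,p_n}\Omega(p_1,\dots,p_n)\prod_{h<h'}q^{\mathbf 1_{p_h\le p_{h'}}-|I_h\cap[p_{h'}]|},
\]
where $\Omega$ is symmetric and depends on $\bl$ only through its weight.

Two consecutive colors interact with any third one only through the multisets $\{p,p'\}$ and $I\cup I'$. It therefore suffices to check the relations for the quadratic forms
\[
E(I,I')=\sum_{p,p'}q^{\mathbf 1_{p\le p'}-|I\cap[p']|}\,t_pt_{p'}
\]
in commuting variables $t_p$. Let $X_1,X_2,X_3$ be the sums of the $t_p$ over $[a,b)$, $[b,c)$, $[c,d)$, and let $Z=X_1X_2+E(bc,bc)+q^{-1}X_2X_3$. Directly,
\begin{align*}
E(ab,cd)&=q^{-1}X_1X_3,&E(ad,bc)&=Z,&E(ac,bd)&=Z+q^{-1}X_1X_3,\\
E(cd,ab)&=X_1X_3,&E(bc,ad)&=Z,&E(bd,ac)&=Z+X_1X_3,
\end{align*}
which gives the lemma.
\end{proof}

\subsection{The Classification}

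\begin{proof}[Proof of Theorem~\ref{question}]
If $N=1$, every $P\in\V_\bl$ is divisible by $\prod_m(x_1|y_m)^{d_\bl(\{m\})}$, which has degree $|\bl|$. So $\dim\V_\bl=1$.

The case $n=1$ is the known characterization of factorial Schur polynomials \cite{O}, whose proof we recall. Write $P=\sum_{|\nu|\le|\lambda|}c_\nu(\y)s_\nu(\x\mid\y)$, where $c_\lambda$ is constant. At $\x=(y_m)_{m\in\mathfrak T(\mu)}$, the polynomial $s_\nu$ is nonzero exactly when $\nu\subseteq\mu$, and $P$ vanishes unless $\lambda\subseteq\mu$. Evaluating at a minimal $\mu\ne\lambda$ with $c_\mu\ne0$ would give a contradiction.

Let $n=N=2$. If the chords do not cross, then $\dim\V_\bl=1$ by Theorem~\ref{two}. If they cross, then $\V_\bl$ has the basis $\langle ad,bc\rangle,\langle ab,cd\rangle$. Both elements lie in $\W_\bl$ by Lemma~\ref{plucker}, since $q\ne1$.

For the remaining cases, observe that a color with the empty partition has no holes and lies in $D(i,j)$ exactly when $i\ge j$. The number of holes of any color in this region is its number of boxes $(a,k)$ with $k\ge a$. So inserting an empty partition anywhere multiplies $F_\bl$ by a power of $q$. It also does not change $d_\bl(A)$ for $|A|\le N$. It therefore suffices to treat $n=2$, $N\ge3$ and $n=3$, $N=2$.

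In the first case, take the sorted pair $\{1,3,\dots,2N-1\},\{2,4,\dots,2N\}$. Let $(j_k)$ and $(j'_k)$ be the rows of a standard tableau of shape $(N,N)$, and let $\bmu$ be this pair of sets. Then $F_\bmu\in\V_\bl$ by Lemma~\ref{sorted}. By \eqref{lead}, its leading monomial is $\prod_{k\le N}y_k^{2N+2k-j_k-j'_k}$. This monomial determines the tableau, since $j_k$ is the least number absent from the first $k-1$ columns. Hence
\[
\dim\V_\bl\ge\frac1{N+1}\binom{2N}N>2\ge\dim\W_\bl.
\]

In the second case, take the sorted triple of chords $14,25,36$, that is, $\bl=((2),(3,1),(4,2))$. By Lemma~\ref{sorted} and Theorem~\ref{two}, all five noncrossing matchings of $[6]$ index basis elements of $\V_\bl$. Let $K$ be the span of those indexed by
\[
\{14,23,56\},\qquad\{25,16,34\},\qquad\{36,12,45\}.
\]
Each pair of chords of $\bl$ has one uncrossing that, together with the third chord, gives one of these matchings. By Lemma~\ref{plucker}, exchanging two consecutive chords in any $F_{\sigma(\bl)}$ thus multiplies it by a scalar modulo $K$. So $\dim\W_\bl\le4<5=\dim\V_\bl$.
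\end{proof}

\section{Solutions of Smaller Degree}

In this section $q$ is transcendental. We prove Theorem~\ref{three} by showing that some weight carries more independent polynomials than a few additional vanishing conditions can remove.

\subsection{Proof of Theorem~\ref{three}}

Fix $N\ge3$ and $M=N^2$.

\begin{lem}\label{growth}
There is a constant $c>0$ such that, for every $n$, some weight supported in $[M+1]$ has at least $cn^{M+N-2}$ linearly independent polynomials $F_\bmu$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{three} assuming Lemma~\ref{growth}]
These $F_\bmu$ are homogeneous, of a common degree $O(n)$, in $\x$ and $y_1,\dots,y_M$. For distinct $a,b\in[M]$, the substitution $(x_1,x_2)=(y_a,y_b)$ leaves $M+N-2$ variables. So its image on their span has dimension $O(n^{M+N-3})$. For large $n$, some nonzero $P$ in the span is therefore annihilated by all these substitutions.

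Let $L\le M+1$ be the largest element of the weight. Replace one copy of $L$ by $L+1$, and let $\bl$ be the sorted tuple of the new weight. Then $|\bl|=\deg P+1$. The only $w_t$ that changes is $w_L$, which drops from $nN$ to $nN-1$. By Lemma~\ref{sorted}, $P$ satisfies every condition in \eqref{cond}, except possibly those with $\ell=N$, all $m_j\le L$, and all $k_j=0$. In those, at least $N-1\ge2$ of the $m_j$ lie in $[M]$. They hold by the choice of $P$, and so $P\in\V_\bl$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
Let $V(\x,\y)$ be the $N\times(M+1)$ matrix with entries $V_{ja}=\prod_{m<a}(x_j-y_m)$. Up to sign, its minor on the columns $\mathfrak T(\mu)$ is $s_\mu(\x\mid\y)\prod_{i<j}(x_i-x_j)$ \cite{M}. Consider the map
\[
(g,\mathbf t,\x,\y)\longmapsto g\,V(\x,\y)\operatorname{diag}(\mathbf t)
\]
on $GL_N\times(\C^\times)^{M+1}\times\C^N\times\C^M$. We differentiate it at $g=1$, $\mathbf t=(1,\dots,1)$, $\y=0$, and a point $\x\in(\C^\times)^N$ whose ratios $x_i/x_j$, $i\ne j$, are distinct. A tangent vector $(\Gamma,\tau,\xi,\eta)$ lies in the kernel exactly when
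\begin{equation}\label{kernel}
\sum_i\Gamma_{ji}(x_i/x_j)^{a-1}+(a-1)\frac{\xi_j}{x_j}+\tau_a-\frac{\eta_1+\dots+\eta_{a-1}}{x_j}=0
\end{equation}
for all $j\in[N]$ and $a\in[M+1]$.

Sum \eqref{kernel} against a vector $v$ with $\sum_jv_j=\sum_jv_j/x_j=0$. The $N^2-N+2$ functions $1$, $a-1$, and $(x_i/x_j)^{a-1}$ of $a\in[M+1]$ are linearly independent. So $v_j\Gamma_{ji}=0$ for $i\ne j$, and $\sum_jv_j\xi_j/x_j=0$. Since $N\ge3$, each $v_j$ can be nonzero, and thus $\Gamma$ is diagonal. The case $a=1$ of \eqref{kernel} then makes $\Gamma$ scalar. Moreover, $\xi$ lies in the span of $(1,\dots,1)$ and $\x$. Finally, \eqref{kernel} determines $\tau$ and $\eta$ from $\Gamma$ and $\xi$. The kernel therefore has dimension at most $3$, and the image of the map has dimension at least $N^2+2M+N-2$.

The maximal minors of a matrix of rank $N$ determine it up to $SL_N$, so passing to minors lowers this dimension by at most $N^2-1$. A factor common to all minors can be absorbed by scaling $\mathbf t$. Hence some $2M+N-1$ of the functions $s_\mu(\x\mid\y)\prod_{a\in\mathfrak T(\mu)}t_a$ are algebraically independent.

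Their $\binom{n+2M+N-2}{2M+N-2}$ monomials of degree $n$ are linearly independent. The exponent of $\mathbf t$ in such a monomial is the weight of the corresponding tuple, and it takes at most $(n+1)^M$ values. So one weight carries at least $cn^{M+N-2}$ independent products $\prod_hs_{\mu^{(h)}}(\x\mid\y)$. These products are the values at $q=1$ of the polynomials $F_\bmu\in\mathbb Z[q][\x,\y]$, which are therefore independent for transcendental $q$.
\end{proof}

\subsection{Weakly Separated Tuples}

Following Leclerc--Zelevinsky \cite{LZ}, two $N$-element sets $I,J$ are \emph{weakly separated} if there are no $a<b<c<d$ lying alternately in $I\setminus J$ and $J\setminus I$. For $N=2$ this means that the chords do not cross. Theorem~\ref{two} thus suggests that pairwise weak separation might force $\V_\bl=\C F_\bl$ in general. It does not.

\begin{prop}\label{weak}
For all sufficiently large $N$, there is a pairwise weakly separated tuple $\bl$ such that $\V_\bl$ contains a nonzero polynomial of degree $|\bl|-1$.
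\end{prop}

\begin{proof}
For each of the $N$ odd numbers $a<2N$, let $\bl$ contain $b$ copies of $[a,a+N-2]\cup\{a+N\}$, and put $A_a=[a,a+N-1]$. If $a<a'$, the elements of the first set that are not in the second are less than $a'$. So $\bl$ is pairwise weakly separated. Put $\nu_m=b\cdot\#\{a:a>m\}$. By \eqref{dj}, for $|A|\le N$,
\[
d_\bl(A)=\nu(A)+b\sum_a\mathbf 1_{A=A_a},\qquad|\bl|=N\sum_m\nu_m+bN.
\]
We seek a solution $Q\prod_{j,m}(x_j|y_m)^{\nu_m}$. Here $Q$ lies in the space $\mathcal R$ of homogeneous polynomials of degree $bN-1$ in $\x,y_1,\dots,y_{3N-2}$ that are symmetric in $\x$. Writing $\tilde y_m=q^{\nu_m}y_m$, it suffices that for each $a$,
\begin{equation}\label{window}
Q=0\quad\text{at}\quad x_j=q^{k_j}\tilde y_{a+j-1}\quad(j\in[N]),\qquad\text{whenever }k_j\ge0\text{ and }\textstyle\sum_jk_j<b.
\end{equation}

Fix $a$. For $\gamma\in\mathbb Z_{\ge0}^N$, let $G_\gamma$ be the factorial LLT polynomial of a tuple with $\gamma_k$ copies of the partition $(1^k)$, in the parameters $\tilde y_a,\dots,\tilde y_{a+N-1}$. At $\y=0$ and $q=1$ it is the product $\prod_ke_k(\x)^{\gamma_k}$ of elementary symmetric polynomials. So the $G_\gamma\y^\beta$ with $\sum_kk\gamma_k+|\beta|=bN-1$ form a basis of $\mathcal R$. Those with $|\gamma|\ge b$ satisfy \eqref{window}, by Theorem~\ref{zeroes}.

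Let $\xi_1,\dots,\xi_{4N-2}$ be independent standard exponential variables, with sum $\Sigma$. As $b\to\infty$, the rescaled exponents $(k\gamma_k,\beta_m)$ equidistribute on a simplex. So the proportion of basis elements with $|\gamma|<b$ tends to
\[
\mathbb P\Big(\sum_{k=1}^N\frac{\xi_k}k<\frac\Sigma N\Big)\le\mathbb P(\Sigma>8N)+\mathbb P\Big(\sum_{k=1}^N\frac{\xi_k}k<8\Big)\le(2/e)^{4N}+(1-e^{-8})^N.
\]
Here we used Markov's inequality for $e^{\Sigma/2}$, and the fact that $\sum_{k\le N}\xi_k/k$ has the law of $\max_{k\le N}\xi_k$. The bound is less than $1/N$ for large $N$. For such $N$ and large $b$, each of the $N$ conditions \eqref{window} cuts out a subspace of codimension less than $\dim\mathcal R/N$. Hence they have a common nonzero solution.
\end{proof}

\end{document}
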